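# Only two kinds of static extreme black holes in a cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Su found two kinds of extreme black holes among several known solutions and distinguished them by the Euler characteristic. We prove that a round cavity at uniform temperature and potential contains no other static extreme black hole. No spatial symmetry is assumed inside the cavity, and the topology and number of horizons are arbitrary. In fact we determine all static electric black holes in such a cavity, extreme or not, for every dilaton coupling and in dimensions $4\le D\le 8$ (all $D\ge4$ for spin manifolds). The first kind is a Majumdar–Papapetrou family with $\chi=0$. The second kind is a single solution for each value of the potential, with $\chi=1+(-1)^D$. A hole of the first kind is a limit of nonextreme holes only if it is single and centred. For the four-dimensional Einstein–Maxwell theory, the division into two kinds holds in every mean-convex cavity.

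PACS number(s): 04.70.Dy, 04.70.Bw, 04.20.Gz.

---

The Euclidean section of the extreme Reissner–Nordström (RN) black hole has Euler characteristic $\chi=0$, and this has been used to argue that its entropy vanishes [1]. Zaslavskii put the hole in York's cavity [2] and found a different extreme state, with finite wall temperature and the Bertotti–Robinson (BR) metric [3]. Wang and Su [4] called these the extreme black holes (EBHs) of the first and second kind. By taking the extreme limit and the boundary limit in the two possible orders, they obtained $\chi=0$ and $\chi=2$ for the RN, dilaton and Kerr holes, and $\chi=0$ and $\chi=1$ for two two-dimensional models. Later work treated further families [5] and examined the limiting spacetimes in detail [6].

These studies all begin with a metric that is already known. The uniqueness theorems [7–9] do not justify this inside a cavity, because they need asymptotic flatness. Without it there are distorted and even toroidal static black holes [10]. Work on the cavity therefore generally assumes that the interior inherits the spherical symmetry of the wall [2,11]. A recent discussion of other fillings keeps axial symmetry and argues that distorted ones are generically absent [12]. Without symmetry, Zaslavskii derived qualitative properties of the vacuum ensemble [13], and Anderson conjectured uniqueness theorems for boundary data that involve the mean curvature [14].

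It has thus remained unclear whether the classification of [4] is complete. Can a round cavity hold a distorted EBH, a toroidal one, a pair with $\chi=4$, or one hole of each kind? We will prove that it cannot, by finding all static solutions with York's boundary data. To our knowledge this uniqueness theorem is new even in vacuum. Its main ingredient is the quasi-local inequality (19).

We treat the round cavity first and other shapes afterwards.

## I. Black holes in a round cavity

### A. Static charged dilaton black holes

Put $D=n+1\ge4$, $m=n-2$ and $k=(n-1)/m$. The Lagrangian and the fields are

$$
L=R-k(\partial\sigma)^2-\frac k2e^{-2a\sigma}F^2,\qquad ds^2=-N^2dt^2+g,\qquad F=d\Phi\wedge dt, \tag{1}
$$

with $a\ge0$. The Einstein–Maxwell theory is the case $a=0$, $\sigma=0$.

The fields $g,N,\Phi,\sigma$ are smooth on a connected orientable $n$-manifold $M$, which is compact apart from finitely many ends. Its boundary consists of a closed connected wall $\Sigma$ and the nondegenerate horizons. Its ends are the degenerate horizons. There is at least one horizon, and $N>0$ away from the horizons. Let $\nu$ be the outward unit normal of $\Sigma$ and $H$ its mean curvature, so that $H=n-1$ for the Euclidean unit ball. We assume the following.

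(i) On a *nondegenerate horizon*, $N=0$ and $dN\neq0$. The fields extend smoothly to the double of $M$ across it, with $N$ odd and $g,\Phi,\sigma$ even. This is the usual regularity at a bifurcation surface.

(ii) Along a *degenerate horizon*, $N\to0$ and $|\nabla N|\to0$, while $\sigma$, $|\nabla\sigma|$ and the electric field $E=|\nabla\Phi|/N$ stay bounded. The end has cross-sections of bounded area going to infinity. The extreme RN throat is an example.

(iii) The system is in equilibrium: $N,\Phi,\sigma$ are constant on $\Sigma$, and $\Phi$ tends to one common value at all horizons. We take that value to be zero, and normalize $N=1$, $\sigma=0$ and $\varphi:=\sqrt{1+a^2}\,\Phi\ge0$ on $\Sigma$.

(iv) The induced metric on $\Sigma$ is that of the unit sphere, and $H+k\,\partial_\nu N\ge0$ at some point of $\Sigma$.

The sign condition in (iv) says that the wall surrounds the cavity. We will see that it follows from $H\ge0$ at a single point, and that it cannot be omitted. Nothing else is assumed about the extrinsic curvature or the charge density of the wall.

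Introduce

$$
\gamma=N^{2/m}g,\qquad X=Ne^{a\sigma},\qquad \Psi=\sqrt{1+a^2}\,\Phi,\qquad y=a\ln N-\sigma .
$$

With derivatives taken in $\gamma$, the field equations have the standard form

$$
\nabla\!\cdot\!(X^{-2}\nabla\Psi)=0,\qquad \Delta\ln X=X^{-2}|\nabla\Psi|^2,\qquad \Delta y=0, \tag{2}
$$

$$
{\rm Ric}(\gamma)=\frac{k}{1+a^2}\left[\frac{dX^2-d\Psi^2}{X^2}+dy^2\right]. \tag{3}
$$

We reduce them to a single potential, as in the asymptotically flat theory [7,9]. By (2), both $\Psi$ and $w=X^2-\Psi^2+\varphi\Psi$ solve $\nabla\!\cdot\!(X^{-2}\nabla f)=0$. Both vanish at the horizons, and $w=1$ on $\Sigma$. The maximum principle gives $0<w<1$ in the interior and

$$
\Psi=\varphi w,\qquad X^2=w(1-\varphi^2+\varphi^2w). \tag{4}
$$

Since $w$ takes arbitrarily small positive values, $\varphi\le1$.

We will use two facts about a $\gamma$-harmonic function $f$.

*Flux.* If $f\to-\infty$ along a degenerate horizon, then $N|\nabla f|_g$ cannot tend to zero there. The flux of $f$ through the end is nonzero, as one sees on a distant regular level set. But it also equals $\oint N\,\partial_\nu f\,dA_g$ over each of the cross-sections of bounded area.

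*Barrier.* Suppose some harmonic $h\ge0$ tends to $+\infty$ at all horizons. If $f$ is bounded and vanishes on $\Sigma$, then $|f|\le\delta h$ for every $\delta>0$, so $f=0$.

Suppose $\varphi=1$. Then $X=\Psi$. At a nondegenerate horizon $X$ is odd and $\Psi$ is even, so all horizons are degenerate. If $a>0$, then $y\to-\infty$ while $N|\nabla y|_g\to0$, which the flux argument forbids. Thus $a=0$. The function $h=1/N$ is harmonic by (2), and the barrier argument gives $\sigma=0$. Hence

$$
\varphi=1:\qquad a=0,\quad \sigma=0,\quad \Phi=N=1/h,\quad \Delta h=0,\quad {\rm Ric}(\gamma)=0. \tag{5}
$$

Suppose $\varphi<1$. Put $\Omega=(1-\varphi^2+\varphi^2w)^{-1}$, $V=\Omega X$ and $v=\ln V$. From (4),

$$
dv=\frac{1-\varphi^2}{2X^2}\,dw,\qquad \frac{dX^2-d\Psi^2}{X^2}=dv^2 .
$$

So $v$ is harmonic, tends to $-\infty$ at the horizons, and satisfies

$$
N|\nabla v|_g\le N|\nabla\ln X|_g\le|\nabla N|_g+aN|\nabla\sigma|_g .
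$$

The flux argument excludes degenerate horizons, and $M$ is compact. The harmonic function $y-av=-(1+a^2)\sigma-a\ln\Omega$ vanishes by the barrier argument, with barrier $-v$. Therefore ${\rm Ric}(\gamma)=k\,dv^2$. With $g_0=V^{-2/m}\gamma$, the fields are

$$
\Omega=\frac{1-\varphi^2V^2}{1-\varphi^2},\quad N=V\Omega^{-\frac1{1+a^2}},\quad g=\Omega^{\frac{2}{m(1+a^2)}}g_0,\quad \Psi=\frac{\varphi V^2}{\Omega},\quad e^{\sigma}=\Omega^{-\frac a{1+a^2}}. \tag{6}
$$

The pair $(g_0,V)$ is a static vacuum solution. In particular $g_0$ is scalar flat and $V$ is $g_0$-harmonic. Both extend smoothly to the double, with $g_0$ even and $V$ odd.

So far we have not used (iv). The function $\ln N$ is subharmonic by (2), so $\partial_\nu N>0$ on $\Sigma$ by the Hopf lemma. Thus $H\ge0$ at one point implies the sign condition.

The mean curvature of $\Sigma$ in $\gamma$ is $(n-1)P$, where $P=(H+k\,\partial_\nu N)/(n-1)$. Set $v=0$ when $\varphi=1$, and define on $\Sigma$

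$$
p=P-\frac{\partial_\nu v}{m},\qquad s=P+\frac{\partial_\nu v}{m}.
$$

Since $v$ is constant on $\Sigma$, we have $R_\gamma-2{\rm Ric}_\gamma(\nu,\nu)=-k(\partial_\nu v)^2$. Let $A$ be the second fundamental form of $\Sigma$ in $\gamma$ and $A^\circ$ its trace-free part. The Gauss equation of the unit sphere becomes

$$
ps=1+\frac{|A^\circ|^2}{m(n-1)}\ \ge 1. \tag{7}
$$

Hence $P$ never vanishes. By (iv), $P\ge1$ and $p,s>0$ on the whole wall.

### B. Black holes with degenerate horizons

Let $\varphi=1$, and work in the Ricci-flat metric $\gamma$. We adapt the argument of Hang and Wang for compact manifolds [15] to the incomplete space $(M,\gamma)$.

The function $\lambda=N^{1/m}$ satisfies $|\nabla\lambda|_\gamma=E/m\le C$, and the sets $\{\lambda\ge\delta\}$ are compact. Identify $\Sigma$ with $\{|x|=1\}\subset\mathbb R^n$. Solving Dirichlet problems on an exhaustion of $M$ gives a bounded harmonic map $Z:M\to\mathbb R^n$ with $Z=x$ on $\Sigma$.

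We first show that $\nabla Z$ is bounded. Around a point with $\lambda<1/2$, the ball of radius $\lambda/(2C)$ is relatively compact and misses $\Sigma$. The Cheng–Yau estimate [16] states that, when ${\rm Ric}\ge0$, a harmonic function $f$ on such a ball of radius $r$ has $|\nabla f|\le c_n\sup|f|/r$ at the centre. Hence $|\nabla Z_i|=O(1/\lambda)$.

The Bochner formula and the refined Kato inequality $|\nabla^2f|^2\ge\frac n{n-1}|\nabla|\nabla f||^2$ show that $|\nabla Z_i|^{1/k}$ is subharmonic. Along the ends it is $o(h)$, because $h=\lambda^{-m}$ and $1/k<m$. Apply the maximum principle to $|\nabla Z_i|^{1/k}-\delta h$ and let $\delta\to0$. This bounds $\nabla Z$.

Next multiply $\Delta|\nabla Z|^2=2|\nabla^2Z|^2$ by $\eta(h/L)$ and integrate. Here $\eta$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The cutoff term is at most a constant times $L^{-2}\int_{L<h<2L}|\nabla h|^2$. By the coarea formula this integral is $L$ times the flux of $h$, so the term vanishes as $L\to\infty$. With $z=\partial_\nu Z$ we obtain

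$$
\int_M|\nabla^2Z|^2=\frac12\oint_\Sigma\partial_\nu|\nabla Z|^2=\sum_i\oint_\Sigma\left[-2z_i\Delta_\Sigma x_i-(n-1)Pz_i^2-A(\nabla x_i,\nabla x_i)\right].
$$

Now $\Delta_\Sigma x=-(n-1)x$ and $\sum_iA(\nabla x_i,\nabla x_i)=(n-1)P$. Therefore

$$
\int_M|\nabla^2Z|^2+(n-1)\oint_\Sigma\left[|z-x|^2+(P-1)(1+|z|^2)\right]=0. \tag{8}
$$

Since $P\ge1$, the differential $dZ$ is parallel and $z=x$. It is an isometry along $\Sigma$, so $Z$ is a local isometry everywhere.

To prove that $Z$ is injective, write any smooth function $\theta\ge0$ on $\mathbb R^n$ as the divergence of a smooth vector field, and pull that field back by $Z$. The $\gamma$-areas of the cross-sections in (ii) tend to zero, so the divergence theorem gives

$$
\int_M\theta\circ Z=\int_{\mathbb B}\theta,
$$

where $\mathbb B$ is the unit ball. The interior of $M$ is thus mapped onto an open subset of full measure in $\mathbb B$. If two interior points had the same image, an open set would be covered twice, contradicting this identity. Hence $(M,\gamma)$ is $\overline{\mathbb B}\setminus S$, where $S\subset\mathbb B$ is compact and has measure zero.

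Finally we show that $S$ is finite, by an argument like that of [17]. The function $h$ tends to $+\infty$ at $S$, so it is superharmonic on $\mathbb B$. Thus $h=1+\int G(\cdot,x')\,d\mu(x')$ for a finite measure $\mu$ on $S$. Here $G$ is the Dirichlet Green function of the ball, normalized by $G\sim|x-x'|^{-m}$.

The bound on $\nabla\lambda$ gives $h(x)\ge(C|x-x'|)^{-m}$ for every $x'\in S$. The mean of $h$ on the sphere of radius $r$ about $x'$, multiplied by $r^m$, tends to $\mu(\{x'\})$ as $r\to0$. Each point of $S$ therefore has mass at least $C^{-m}$, and $S$ is finite. We arrive at

$$
ds^2=-h^{-2}dt^2+h^{2/m}dx^2,\qquad \Phi=\frac1h,\qquad h=1+\sum_{j=1}^J\mu_j\,G(x,x_j), \tag{9}
$$

with $J\ge1$, distinct points $x_j\in\mathbb B$, and $\mu_j>0$. Conversely, each of these Majumdar–Papapetrou solutions satisfies (i)–(iv).

The same formula can be used on a large flat torus with a unit ball removed. That solution has $P=-1$ and satisfies every assumption except the sign condition in (iv). The condition is therefore needed.

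### C. Black holes with nondegenerate horizons

Let $\varphi<1$, and work with $(M,g_0,V)$. Denote the union of the horizons by $\mathcal H$. On the wall,

$$
V=1,\qquad H_{g_0}=(n-1)p,\qquad \partial_\nu V=\frac m2(s-p)>0. \tag{10}
$$

At this stage $p$ and $s$ are unknown functions on the sphere.

We use the positive mass theorem with corners [18] in the following form. Consider a complete $n$-manifold without boundary that is compact apart from one asymptotically flat end, and suppose $n\le7$ or the manifold is spin. Let its metric be continuous, smooth up to a closed hypersurface from each side, and scalar flat away from that hypersurface. If the mean curvatures on the two sides agree, the ADM mass is nonnegative, and it vanishes only for Euclidean space. The smoothing in the proof is local, so the hypersurface may be disconnected.

Doubling across the horizon and closing one end conformally is the method of Bunting and Masood-ul-Alam [8], also used by Bray [19]. A quasi-local version is given in [20] for regions lying in an asymptotically flat manifold of nonnegative scalar curvature. No such extension is available here. We attach a flat exterior instead, and correct the mismatch by solving two boundary problems, one even and one odd under the doubling.

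Let $Y$ be $M$ with the Euclidean region $\{|x|\ge1\}$ attached along $\Sigma$, and define

$$
\mathcal Q(u)=\int_Y|\nabla u|^2+\frac m2\oint_\Sigma(p-1)u^2 . \tag{11}
$$

A decaying harmonic function of angular degree $l$ falls off as $|x|^{-m-l}$. Consequently every $f$ of finite energy that decays at infinity satisfies

$$
\int_{|x|\ge1}|\nabla f|^2\ge m\oint_\Sigma f^2. \tag{12}
$$

Since $p>0$, such functions obey $\mathcal Q(f)\ge\frac12\int_Y|\nabla f|^2$. It follows that $\mathcal Q$ has a unique minimizer $u_e$ among functions tending to $1$ at infinity. It also has a unique minimizer $u_o$ among those that in addition vanish on $\mathcal H$.

Both minimizers are harmonic away from $\Sigma$. By elliptic regularity for transmission problems they are continuous and smooth up to $\Sigma$ from each side, where

$$
\partial_\nu u|_{\rm out}-\partial_\nu u|_{\rm in}=\frac m2(p-1)u. \tag{13}
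$$

The normal derivative of $u_e$ vanishes on $\mathcal H$. Write $u_{e,o}=1+b_{e,o}|x|^{-m}+O(|x|^{-m-1})$. Integration by parts gives

$$
\mathcal Q(u_{e,o})=-m|\Sigma|\,b_{e,o}. \tag{14}
$$

We now bound these energies from below. For any number $q>0$,

$$
(u-1)^2+\frac{q-1}2u^2=\frac{q-1}{q+1}+\frac{q+1}2\Big(u-\frac2{q+1}\Big)^2 .
$$

Apply (12) to $u_e-1$ and use this identity pointwise with $q=p$. Then

$$
\mathcal Q(u_e)\ge m\oint_\Sigma\frac{p-1}{p+1}+\int_M|\nabla u_e|^2+\frac m2\oint_\Sigma(p+1)\Big(u_e-\frac2{p+1}\Big)^2. \tag{15}
$$

The quotient $u_o/V$ is smooth up to $\mathcal H$, because $dV\ne0$ there. Since $V$ is harmonic,

$$
\int_M|\nabla u_o|^2=\int_MV^2|\nabla(u_o/V)|^2+\oint_\Sigma u_o^2\,\partial_\nu V .
$$

By (10), the last term replaces $p$ by $s$ in (11). The same estimate then gives

$$
\mathcal Q(u_o)\ge m\oint_\Sigma\frac{s-1}{s+1}+\int_MV^2|\nabla(u_o/V)|^2+\frac m2\oint_\Sigma(s+1)\Big(u_o-\frac2{s+1}\Big)^2. \tag{16}
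$$

To obtain an upper bound, glue two copies $Y_\pm$ of $Y$ along $\mathcal H$ and set

$$
u=\tfrac12(u_e\pm u_o)\quad\text{on }Y_\pm . \tag{17}
$$

This function is harmonic across $\mathcal H$ and satisfies (13) on both walls $\Sigma_\pm$. It tends to $1$ in the end of $Y_+$ and to $0$ in the end of $Y_-$.

We claim that $u>0$. Its negative part has finite energy and decays in both ends. Testing the equation against it and using the coercivity of $\mathcal Q$ on each copy gives $u\ge0$. By the strong maximum principle, $u>0$ in the open flat region outside $\Sigma_+$.

At a zero on $\Sigma_+$, the Hopf lemma would give $\partial_\nu u|_{\rm out}>0$ while $\partial_\nu u|_{\rm in}\le0$, contradicting (13). Hence $u>0$ on $\Sigma_+$ and between the walls. At a zero on $\Sigma_-$ we would have $\partial_\nu u|_{\rm in}<0\le\partial_\nu u|_{\rm out}$, which again contradicts (13). In the flat part of $Y_-$, the Kelvin transform of $u$ extends harmonically to the unit ball and has positive boundary values. It is therefore positive throughout, including at the centre.

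Multiply the metric of the double by $u^{4/m}$ and call the result $\hat g$. By the last observation, the end of $Y_-$ closes smoothly when one point is added. The metric $\hat g$ is scalar flat away from $\Sigma_\pm$.

Under this conformal change a mean curvature $H$ becomes $u^{-2/m}(H+2k\,\partial_\nu\ln u)$. The original values on the two sides of each wall are $(n-1)p$ and $n-1$, so (13) says exactly that the new values agree. The resulting manifold is spin if $M$ is, and its ADM mass is $b_e+b_o$. The positive mass theorem and (14) give

$$
\mathcal Q(u_e)+\mathcal Q(u_o)\le0. \tag{18}
$$

Combining (15), (16) and (18), we find

$$
\oint_\Sigma\left[\frac{p-1}{p+1}+\frac{s-1}{s+1}\right]=2\oint_\Sigma\frac{ps-1}{(p+1)(s+1)}\ \le0. \tag{19}
$$

By the Gauss equation (7), the integrand is nonnegative. Hence $ps=1$, the mass is zero, and all the squares in (15) and (16) vanish.

It follows that $u_e=2/(1+p)$ is constant on $M$. So $p$ is constant, and $p<1$ because $s>p$. Also $u_o=2pV/(1+p)$ on $M$. On $Y_+$ we therefore have

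$$
u=\frac{1+pV}{1+p}\ \text{ in }M,\qquad u=1\ \text{ for }|x|\ge1 .
$$

Since the mass is zero, $\hat g$ is Euclidean. After a rigid motion, the isometry to $\mathbb R^n$ is the identity on $\{|x|\ge1\}$. Thus $M$ is a region of the unit ball with $g_0=u^{-4/m}dx^2$.

Scalar flatness of $g_0$ makes $1/u$ a Euclidean harmonic function. On $|x|=1$ it equals $1$, and by (10) its radial derivative is $-m(1-p)/2$. Unique continuation gives

$$
\frac1u=\frac{1+p}2(1+\zeta),\qquad pV=\frac{1-\zeta}{1+\zeta},\qquad \zeta=\frac{1-p}{(1+p)|x|^m}.
$$

As $V$ is positive inside $M$ and vanishes on $\mathcal H$, the region $M$ is the shell $\{\zeta\le1,\ |x|\le1\}$. This is the Schwarzschild metric in isotropic coordinates. In terms of its area radius $\rho$, the full solution (6) is

$$
ds^2=-\Omega^{-\frac2{1+a^2}}\frac{f}{p^2}\,dt^2+\Omega^{\frac2{m(1+a^2)}}\Big(\frac{d\rho^2}f+\rho^2d\omega^2\Big), \tag{20}
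$$

$$
f=p^2V^2=1-\frac{1-p^2}{\rho^m},\qquad \Omega=1+\frac{\varphi^2(1-p^2)}{p^2(1-\varphi^2)}\,(\rho^{-m}-1),
$$

where $1-p^2\le\rho^m\le1$ and $d\omega^2$ is the unit round metric. Conversely, (20) satisfies (i)–(iv) for all $0<p<1$ and $0\le\varphi<1$.

### D. The two kinds of extreme black holes

A cavity has no asymptotic mass, so we define extremality on the horizon. For a nondegenerate horizon of area radius $r_H$, let $\epsilon$ be $r_H/m$ times the mean value of $|\nabla\Psi|_g/X$. In the four-dimensional Einstein–Maxwell theory this is $\epsilon=|Q|/r_H$. We call a solution *extreme* if each of its horizons is degenerate or has $\epsilon=1$.

For (20), the horizon has $|\nabla\Psi|_g/X=2\varphi|\nabla V|_g$ and $r_H|\nabla V|_g=m/(2p)$. The inverse wall temperature is $\beta=2\pi/|\nabla N|_g$, evaluated on the horizon. Hence

$$
\epsilon=\frac\varphi p,\qquad \beta=\frac{4\pi}m\,p\,(1-p^2)^{1/m}(1-\varphi^2)^{-k/(1+a^2)}. \tag{21}
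$$

For $\epsilon<1$ we recover the nonextreme RN and dilaton holes [21]. For $\epsilon>1$ and $a=0$, the cavity is a region beneath the inner RN horizon. For $\epsilon=1$ we have $\Omega=\rho^{-m}$. If also $a=0$, the substitution $\rho^m=(1-p^2)\cosh^2(\xi/2)$ gives Zaslavskii's BR state,

$$
ds^2=-\frac{\sinh^2\xi}{\sinh^2\xi_B}\,dt^2+\frac{d\xi^2}{m^2}+d\omega^2,\qquad 0\le\xi\le\xi_B,\qquad \tanh\frac{\xi_B}2=\varphi. \tag{22}
$$

For $\epsilon=1$ and $a>0$, the solution is a regular black hole of the type found in [22].

The Euclidean section is $S^1\times M$ with the circles over the nondegenerate horizons collapsed. Pieces that are products with a circle contribute nothing to $\chi$. Thus $\chi$ is the sum of the Euler characteristics of the nondegenerate horizons. We have proved the following.

**Theorem 1.** *Let $4\le D\le8$, or let $M$ be spin. Every static black hole satisfying (i)–(iv) is either (9), with $\varphi=1$ and $a=0$, or (20), with $\varphi<1$. The extreme ones are exactly these:*

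- *First kind: the solutions (9). Their Euclidean section is $S^1\times(\overline{\mathbb B}\setminus\{x_1,\dots,x_J\})$, and $\chi=0$.*
- *Second kind: the solutions (20) with $p=\varphi$, one for each $\varphi\in(0,1)$. Their Euclidean section is a disc times $S^{D-2}$, and $\chi=1+(-1)^D$.*

In even dimensions, $\chi$ therefore takes only the values $0$ and $2$, and it determines the kind. In odd dimensions it vanishes for both kinds. They are then distinguished by the fundamental group, which is $\mathbb Z$ for the first kind and trivial for the second.

For $a>0$ only the second kind occurs. The dilaton hole of the first kind in [1,4] has an unbounded dilaton and does not satisfy (ii).

The function $p(1-p^2)^{1/m}$ has a single maximum on $(0,1)$. By (21), there are at most two static black holes for given $\beta$ and $\varphi<1$, and the spherical solutions used in [2] leave none out.

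We can also describe the extreme limits, whatever order or relative rate is chosen. Take $a=0$ and any sequence of nonextreme holes with $\epsilon\to1$ and $r_H\to r_*\in(0,\infty)$. By Theorem 1 each member has the form (20), with

$$
r_H^m=\frac{1-p^2}{1-\epsilon^2p^2},\qquad \Omega=1+\epsilon^2r_H^m(\rho^{-m}-1),\qquad \beta=\frac{4\pi p\,r_H}{m(1-\epsilon^2p^2)} .
$$

Pass to a subsequence with $p\to p_*$. There are three cases.

- If $0<p_*<1$, the limit is the second kind (22).
- If $p_*=0$, both $\beta$ and the distance from horizon to wall tend to zero, and no cavity remains.
- If $p_*=1$, then $\beta\to\infty$. On compact subsets of $0<\rho\le1$ the fields converge smoothly to (9) with $J=1$, $x_1=0$ and $\mu_1=r_*^m$. Every $\mu_1>0$ arises in this way.

No other hole of the first kind is such a limit. Every solution (20) has uniform charge density $\partial_\nu\Phi$ on the wall, while for (9) the density is $-\partial_\nu h$. If this is uniform, unique continuation makes $h$ radial, so $J=1$ and $x_1=0$. An off-centre or multiple EBH therefore cannot be approached by nonextreme states of the round cavity, in any sense that includes convergence of the wall charge density.

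## II. 4D black holes in a cavity of arbitrary shape

Take $D=4$ and $a=0$. We keep (i)–(iii) and replace (iv) by the condition $H\ge0$ on $\Sigma$. The metric and topology of the wall are now arbitrary. Equations (5) and (6) still hold, since their derivation did not use (iv).

If $\varphi=1$, all horizons are degenerate and $\chi=0$. The Ricci-flat three-metric $\gamma$ is flat, so the solution is locally of Majumdar–Papapetrou form.

If $\varphi<1$, all horizons are nondegenerate and $\sigma=0$. An extreme solution must have $\varphi>0$. By (4) we can write

$$
N=c\sinh\xi,\qquad \Phi=c(\cosh\xi-1),\qquad c=\frac{1-\varphi^2}{2\varphi}.
$$

In the physical metric $g$ we have $E=|\nabla\xi|$, and the field equations read

$$
\Delta\xi=0,\qquad {\rm Ric}=\coth\xi\,\nabla^2\xi-d\xi^2+E^2g. \tag{23}
$$

The Bochner formula gives

$$
\nabla\!\cdot\!\Big(\frac{\nabla E^2}{\sinh\xi}\Big)=\frac{2|\nabla^2\xi|^2}{\sinh\xi}. \tag{24}
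$$

This is a Robinson-type identity, in the form used for vacuum by Agostiniani and Mazzieri [23].

Consider a regular level set of $\xi$ with normal $\nabla\xi/E$, second fundamental form $A$, mean curvature $H$ and Gauss curvature $K$. Equation (23) and the Gauss equation give

$$
\partial_\nu E^2=-2HE^2,\qquad K=E^2+HE\coth\xi+\det A .
$$

Since the Ricci tensor is bounded, $\nabla^2\xi=0$ on each horizon $\mathcal H_j$. So $\mathcal H_j$ is totally geodesic, $E$ has a constant value $E_j>0$ on it, and $HE/\sinh\xi\to K-E_j^2$ as it is approached.

Integrate (24) over $\{\xi\ge\delta\}$ and let $\delta\to0$. The Gauss–Bonnet theorem and the relation $E_j^2|\mathcal H_j|=4\pi\epsilon_j^2$ yield

$$
2\pi\sum_jE_j\left[\chi(\mathcal H_j)-2\epsilon_j^2\right]=\int_M\frac{|\nabla^2\xi|^2}{\sinh\xi}+\oint_\Sigma\frac{HE^2}{\sinh\xi}\ \ge0. \tag{25}
$$

For a single horizon this is the area–charge inequality, known for stable horizons [24], with an explicit remainder.

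For an extreme solution every $\epsilon_j=1$. Since $\chi(\mathcal H_j)\le2$, both sides of (25) vanish. Then $\nabla\xi$ is parallel and nonzero, and $M$ is the product of an interval with the horizon. The horizon is connected because $M$ is, and it is a sphere of constant curvature $K=E^2$. We have obtained:

**Theorem 2.** *In the four-dimensional Einstein–Maxwell theory, let a static EBH satisfy (i)–(iii) in a cavity with $H\ge0$. Then either all its horizons are degenerate and $\chi=0$, or it is the BR state (22) up to scale and $\chi=2$. In the second case the wall is necessarily round.*

To summarize, the two kinds of EBH proposed in [4] exhaust the static equilibrium EBHs of a round cavity. Distorted or multiple holes of the second kind do not exist, and the two kinds cannot coexist. Spherical symmetry at nonzero temperature follows from the field equations and the boundary data. It fails for the first kind, whose horizons may be placed anywhere, although only the single centred hole is a limit of nonextreme ones. The proofs concern real, static, purely electric solutions with zero cosmological constant. They do not cover the Kerr hole treated in [4], and they make no statement about the quantum entropy of either kind.
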